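\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
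\newcommand{\ain}{\alpha_{\mathrm{in}}}
\newcommand{\aout}{\alpha_{\mathrm{out}}}

\begin{document}
\title{An Extremal Inequality for Non-Degraded Observations and the Broadcast of a Gaussian Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp extremal inequality for three Gaussian observations of an
arbitrary random vector. The observations need not be degraded versions of one
another. We apply it to the problem of sending a Gaussian source to two
receivers with more channel uses than source samples. Together with a new coding
scheme, it determines the optimal tradeoff up to a factor of at most
$\min\{1.3,\,1+1/\mathrm{SNR}\}$ in the strong receiver's distortion, for all
parameters. The whole tradeoff is therefore known in the high-SNR limit. One end
of it is determined exactly at every SNR: a code that is optimal for the strong
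receiver serves the weak receiver no better than uncoded transmission.
\end{abstract}

\section{Introduction}\label{sec:intro}

The entropy-power inequality (EPI) has been the main source of converses for
Gaussian networks since the work of Bergmans \cite{Ber} and Ozarow \cite{Oza}.
It is tight only when the signal and noise covariances are proportional. Liu and
Viswanath \cite{LV}, building on Weingarten, Steinberg and Shamai \cite{WSS},
removed this restriction when proportionality is broken by a covariance
constraint. They showed that a Gaussian $\bX$ maximizes
$h(\bX+\bZ_1)-\mu h(\bX+\bZ_2)$ for every $\mu\ge1$.

Proportionality can also fail for another reason. If a $k$-dimensional source is
sent over $n>k$ channel uses, a good code treats $k$ directions of the channel
differently from the rest. No covariance constraint identifies these directions,
and they may change with the source. This paper gives an inequality suited to
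that situation.

Let $\bV$ be a random vector in $\R^m$ with finite second moment. For a positive
semidefinite matrix $\bA$, put
\[
\cI(\bA)=I(\bV;\bA^{1/2}\bV+\bZ),
\]
where $\bZ$ is standard Gaussian and independent of $\bV$. Logarithms are
natural. Fix $\bA_0,\bA_1\succeq0$ and $0<t\le w<1$, let
$\bA_t=(1-t)\bA_0+t\bA_1$, and consider the optimization problem
\begin{equation}\label{opt}
\sup_{p(\bv)}\ \big\{(1-w)\,\cI(\bA_0)+w\,\cI(\bA_1)-\cI(\bA_t)\big\}.
\end{equation}
For $\bA_0=0$ and $\bA_1\succ0$, this is the problem of \cite{LV} with $\mu=1/w$,
proportional noises and no constraint, and the EPI solves it. We are interested
in the case where $\bA_1-\bA_0$ is \emph{indefinite}, so that each of the two
observations is the stronger one in some directions. Write
\[
\kl(w\|t)=w\log\frac wt+(1-w)\log\frac{1-w}{1-t},\qquad
\kappa=\frac{w(1-t)}{t(1-w)}\ge1 .
\]

\begin{theorem}\label{thm:main}
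Suppose that $\bA_1-\bA_0$ has at most $p$ positive eigenvalues, where $p\ge1$.
Then, for every $\bV$,
\begin{equation}\label{eq:main}
(1-w)\,\cI(\bA_0)+w\,\cI(\bA_1)-\cI(\bA_t)\le\frac p2\,\kl(w\|t).
\end{equation}
If $\bA_1-\kappa\bA_0$ has $p$ positive eigenvalues, a Gaussian $\bV$ attains
equality and is thus an optimal solution of \eqref{opt}.
\end{theorem}

The bound does not depend on the number of negative eigenvalues. We use this in
the following problem. A source $\bS\sim\mathcal N(0,\bI_k)$ is encoded into
$\bX\in\R^n$ with $\E|\bX|^2\le nP$. Receiver $j\in\{1,2\}$ observes
\[
\bY_j=\bX+\bZ_j,\qquad \bZ_j\sim\mathcal N(0,N_j\bI_n),\qquad 0<N_1<N_2,
\]
and forms an estimate $\widehat\bS_j$. A pair $(D_1,D_2)$ is \emph{achievable}
with bandwidth ratio $\rho$ if some sequence of codes has $n/k\to\rho$ and
$\limsup\E|\bS-\widehat\bS_j|^2/k\le D_j$ for $j=1,2$. Let $D_1^*(D_2)$ be the
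smallest $D_1$ that is achievable together with $D_2$.

Shannon's bound gives $D_j\ge(1+P/N_j)^{-\rho}$. For $\rho=1$, uncoded
transmission meets both bounds at once \cite{Gob}. For $\rho>1$ there is a
tradeoff, and finding it is a long-standing problem in joint source--channel
coding. Hybrid digital--analog schemes were developed in \cite{SVZ,MP,RFZ,PPR}.
The standard converse is due to Reznic, Feder and Zamir \cite{RFZ}, and it was
extended in \cite{TDS,KC}. It was shown in \cite{RFZ} to be tight at high SNR
when the weak receiver is at its Shannon limit. To our knowledge, the rest of the
tradeoff has not been determined even in that limit, and neither of its ends has
been determined at a finite SNR.

For $0\le\delta\le P$ and $\alpha\ge0$, define
\begin{equation}\label{eq:d}
d_2(\delta)=\frac{(1+\delta/N_2)^{\rho-1}}{(1+P/N_2)^{\rho}},\qquad
d_1(\delta,\alpha)=\frac{d_2(\delta)\,(1+\alpha/N_2)}
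{(1+\alpha/N_1)(1+\delta/N_1)^{\rho-1}},
\end{equation}
and let
\[
\ain=\rho P-(\rho-1)\delta,\qquad \aout=N_2\Big(\frac1{d_2(\delta)}-1\Big).
\]
As $\delta$ runs from $0$ to $P$, $d_2(\delta)$ increases from Shannon's bound to
$(1+P/N_2)^{-1}$. By part (iii) below, this covers the entire tradeoff.

\begin{theorem}\label{thm:bc}
Let $\rho>1$ and $0\le\delta\le P$.
\begin{enumerate}
\item[(i)] $d_1(\delta,\aout)\le D_1^*(d_2(\delta))\le d_1(\delta,\ain)$.
\item[(ii)] The two bounds satisfy
\[
\frac{d_1(\delta,\ain)}{d_1(\delta,\aout)}\le
\min\Big\{1.3,\ 1+\frac{N_2}{P},\ 1+\frac{\rho P}{N_2}\Big\}.
\]
\item[(iii)] The pair $\big((1+P/N_1)^{-\rho},D_2\big)$ is achievable if and only
if $D_2\ge(1+P/N_2)^{-1}$.
\end{enumerate}
\end{theorem}

Both bounds in (i) improve on those of \cite{RFZ}. They do not coincide for
$\delta<P$, so the exact tradeoff at finite SNR remains open.

Section~\ref{sec:proof} proves Theorem~\ref{thm:main} by a perturbation argument.
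Section~\ref{sec:ram} treats two special cases, the second of which is an
extremal inequality for nonlinear modulation. Section~\ref{sec:app} proves
Theorem~\ref{thm:bc} and compares it with earlier work. Section~\ref{sec:con}
concludes.

\section{Proof of the Main Result}\label{sec:proof}

We follow $\cI$ along the segment from $\bA_0$ to $\bA_1$. The derivatives we
need are known. The first is the matrix form \cite{PV} of the I-MMSE relation
\cite{GSV}. The second is due to Payar\'o and Palomar \cite{PP}; see also
\cite{RPD}. A proof is included in Appendix~\ref{app:der}.

\begin{lemma}\label{lem:der}
Let $\bV$ be bounded and $\bA_0,\bA_1\succ0$. Put $\bH=\bA_1-\bA_0$ and
$u(t)=\cI(\bA_t)$. Let $\bPhi$ be the (random) conditional covariance matrix of
$\bV$ given $\bA_t^{1/2}\bV+\bZ$. Then
\[
u'(t)=\tfrac12\,\E\,\Tr(\bH\bPhi),\qquad
u''(t)=-\tfrac12\,\E\,\Tr(\bH\bPhi\bH\bPhi).
\]
\end{lemma}

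The rest adapts the Cauchy--Schwarz proof of Costa's inequality \cite{Cos,Vil}.
The additional observation is that only the positive eigenvalues need to be
counted.

\emph{Step 1: Reduction.} Adding $\epsilon\bI$ to $\bA_0$ and $\bA_1$ leaves
$\bH$ unchanged, and it changes each term $\cI(\bA)$ by at most
$\frac\epsilon2\E|\bV|^2$. So we may take $\bA_0,\bA_1\succ0$.

Next let $B=\{|\bV|\le L\}$, and let $\cI_B$ and $\cI_{B^c}$ refer to the
conditional laws of $\bV$. The chain rule gives
\[
0\le\cI(\bA)-\Pr(B)\,\cI_B(\bA)\le H(1_B)+\Pr(B^c)\,\cI_{B^c}(\bA)
\le H(1_B)+\tfrac12\E[\bV^{\sf T}\bA\bV\,1_{B^c}].
\]
The right side tends to $0$ as $L\to\infty$. So we may take $\bV$ bounded.

\emph{Step 2: A differential inequality.} Let $\bM=\bPhi^{1/2}\bH\bPhi^{1/2}$.
By Lemma~\ref{lem:der}, $2u'=\E\Tr\bM$ and $2u''=-\E\Tr\bM^2$. In particular,
$u$ is concave.

If $\bM$ is positive definite on a subspace, then $\bPhi^{1/2}$ maps that
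subspace injectively to one on which $\bH$ is positive definite. Hence $\bM$ has
at most $p$ positive eigenvalues, and $\Tr\bM\le(p\,\Tr\bM^2)^{1/2}$. Taking
expectations gives $2u'\le(-2pu'')^{1/2}$. Therefore
\begin{equation}\label{eq:diff}
u''(t)+\frac2p\,u'(t)^2\le0\qquad\text{whenever }u'(t)\ge0 .
\end{equation}

\emph{Step 3: Integration.} If $u(1)\le u(0)$, then concavity and $w\ge t$ give
\[
u(t)\ge(1-t)u(0)+tu(1)\ge(1-w)u(0)+wu(1),
\]
and \eqref{eq:main} follows.

Suppose now that $u(1)>u(0)$. Let $v=e^{2u/p}$, and let $t^*$ maximize $u$ on
$[0,1]$. By \eqref{eq:diff}, $v$ is concave and nondecreasing on $[0,t^*]$.
Extending it by the constant $v(t^*)\ge v(1)$ gives a concave function on
$[0,1]$. Thus, for $t\le t^*$,
\begin{equation}\label{eq:chord}
v(t)\ge(1-t)v(0)+tv(1).
\end{equation}
For $t>t^*$ we have $v(t)\ge v(1)>v(0)$, so \eqref{eq:chord} holds there as well.
By the concavity of the logarithm,
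\begin{align*}
\log v(t)&\ge\log\Big((1-w)\frac{(1-t)v(0)}{1-w}+w\frac{tv(1)}{w}\Big)\\
&\ge(1-w)\log v(0)+w\log v(1)-\kl(w\|t).
\end{align*}
This is \eqref{eq:main}.

\emph{Step 4: Equality.} Suppose that $\bA_1-\kappa\bA_0$ has $p$ positive
eigenvalues. Choose an $m\times p$ matrix $\bB$ with
$\bB^{\sf T}(\bA_1-\kappa\bA_0)\bB=(\kappa-1)\bI_p$, and let
$\bV\sim\mathcal N(0,\bB\bB^{\sf T})$. For $0\le s\le1$,
\[
\bI_p+\bB^{\sf T}\bA_s\bB=(1-s+s\kappa)(\bI_p+\bB^{\sf T}\bA_0\bB).
\]
The left side of \eqref{eq:main} is then
$\frac p2[w\log\kappa-\log(1-t+t\kappa)]=\frac p2\kl(w\|t)$.\hfill$\square$

\section{Ramifications of the Main Result}\label{sec:ram}

\subsection{The Degraded Case}

If $\bA_0$ and $\bA_1$ are multiples of the identity and $p=m$, then
\eqref{eq:chord} says that $e^{2\cI(s\bI)/m}$ is concave in $s$. This is
equivalent to Costa's EPI \cite{Cos}. Earlier matrix versions of Costa's
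inequality \cite{PP,LLPS} use the full dimension in the exponent, and some
natural versions are false \cite{CHW}. In Theorem~\ref{thm:main} the dimension is
replaced by the positive index of $\bA_1-\bA_0$, and no commutativity is needed.

\subsection{The Crossed Case}

Now let $\bV=(\bS,\bX)$. Let $\bA_0$ observe only the source $\bS$, and let
$\bA_1$ observe only the signal $\bX$. This choice solves the following problem:
given the mutual information and the distortion at the weak receiver, how much
information can reach the strong one?

\begin{corollary}\label{cor:mod}
Let $\bS\sim\mathcal N(0,\bI_k)$. Let $\bX\in\R^n$, with $n>k$, have finite second
moment and any joint distribution with $\bS$. Let $\bY_j=\bX+\bZ_j$ as above, with
the noises independent of $(\bS,\bX)$. For $\alpha\ge\delta\ge0$, put
\[
J(N)=\frac k2\log\Big(1+\frac\alpha N\Big)
+\frac{n-k}2\log\Big(1+\frac\delta N\Big).
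\]
If
\[
I(\bX;\bY_2)\le J(N_2)\qquad\text{and}\qquad
\E\big|\bS-\E[\bS|\bY_2]\big|^2\le\frac{k}{1+\alpha/N_2},
\]
then $I(\bX;\bY_1)\le J(N_1)$. All three relations are equalities for
$\bX=(\sqrt\alpha\,\bS,\sqrt\delta\,\bG)$, where $\bG$ is standard Gaussian and
independent of $\bS$.
\end{corollary}

\emph{Proof.} Put
\[
\theta=\frac{N_1}{N_2},\qquad C=\frac{1+\alpha/N_1}{1+\delta/N_1}\ge1,\qquad
\eta=(1-\theta)(C-1).
\]
A direct substitution shows that
\begin{equation}\label{eq:line}
1+\eta+\alpha/N_2=C\,(1+\delta/N_2).
\end{equation}
Take
\[
\bA_0=\Diag\big((C-1)\bI_k,\,0\big),\qquad
\bA_1=\Diag\big(0,\,N_1^{-1}\bI_n\big),\qquad t=\theta .
\]
Then $\bA_\theta=\Diag(\eta\bI_k,N_2^{-1}\bI_n)$, and $\bA_1-\bA_0$ has $n$
positive eigenvalues. Since $\bS$ is Gaussian, $\cI(\bA_0)=\frac k2\log C$. Also
$\cI(\bA_1)=I(\bX;\bY_1)$.

For the middle term, let $\bZ'$ be an independent standard Gaussian vector. The
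chain rule, the Gaussian maximum-entropy bound and \eqref{eq:line} give
\begin{align*}
\cI(\bA_\theta)&=I(\bX;\bY_2)+I(\bS;\sqrt\eta\,\bS+\bZ'\,|\,\bY_2)\\
&\le J(N_2)+\frac k2\log\Big(1+\frac{\eta}{1+\alpha/N_2}\Big)
=\frac k2\log C+\frac n2\log\Big(1+\frac\delta{N_2}\Big).
\end{align*}
Choose $w=(\theta+\delta/N_2)/(1+\delta/N_2)\in[\theta,1)$. For this value,
\[
\kl(w\|\theta)=w\log(1+\delta/N_1)-\log(1+\delta/N_2).
\]
Theorem~\ref{thm:main} with $p=n$ now gives
\[
w\,I(\bX;\bY_1)\le w\Big[\frac k2\log C
+\frac n2\log\Big(1+\frac\delta{N_1}\Big)\Big]=w\,J(N_1).
\]
The equality case is immediate.\hfill$\square$

The extremal $\bX$ has covariance $\Diag(\alpha\bI_k,\delta\bI_{n-k})$, which is
not proportional to the noise. The segment in the proof was chosen to compensate
for this. Along it, the source observation weakens at just the rate that makes
the total signal-plus-noise power grow by the same factor in all $n$ directions.

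\section{Application to Gaussian Source Broadcast}\label{sec:app}

\subsection{The Converse}

We prove the lower bound in Theorem~\ref{thm:bc}(i). By the definition of
$\aout$, it reads
\begin{equation}\label{eq:conv}
D_1\ge\frac1{(1+\aout/N_1)(1+\delta/N_1)^{\rho-1}} .
\end{equation}
For $\delta=P$ we have $\aout=P$, and this is Shannon's bound. So let $\delta<P$,
in which case $\aout>P>\delta$.

Take a sequence of codes achieving $(D_1,d_2(\delta))$. For one of these codes,
let $\Delta_1,\Delta_2$ be its distortions, and put $\rho'=n/k$ and
$\Delta=\max\{\Delta_2,d_2(\delta)\}$. Define $\alpha'$ and $\delta'$ by
\[
1+\frac{\alpha'}{N_2}=\frac1\Delta,\qquad
\Big(1+\frac{\delta'}{N_2}\Big)^{\rho'-1}=\Delta\Big(1+\frac P{N_2}\Big)^{\rho'} .
\]
Shannon's bound on $\Delta_2$ shows that $\delta'\ge0$. Along the sequence,
$\alpha'\to\aout$ and $\delta'\to\delta$, so eventually $\alpha'\ge\delta'$.

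With these parameters, $J(N_2)=\frac n2\log(1+P/N_2)\ge I(\bX;\bY_2)$. Thus both
hypotheses of Corollary~\ref{cor:mod} hold, and
\[
\frac k2\log\frac1{\Delta_1}\le I(\bS;\bY_1)\le I(\bX;\bY_1)\le J(N_1).
\]
Dividing by $k$ and passing to the limit proves \eqref{eq:conv}.

\subsection{A Coding Scheme}

The scheme of \cite{RFZ} quantizes the source and sends the quantization error
uncoded on $k$ fixed channel uses. The other $n-k$ channel uses carry the
quantizer index and a private refinement of power $\delta$. This achieves
$(d_1(\delta,P),d_2(\delta))$.

The strong receiver would benefit from more power in the analog part. On fixed
channel uses, however, an uneven power split (as in \cite{PPR}) lowers the
capacity of the weak receiver. We avoid this loss by assigning no power to the
quantizer index. Instead, the index $i$ selects a rotation $\bO_i$ of $\R^n$, and
the transmitter sends
\[
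\bX=\bO_i\big(\sqrt{\ain}\,\bT,\ \bx_j\big).
\]
Here $\bT\in\R^k$ is the normalized quantization error, and $\bx_j\in\R^{n-k}$ is
the private codeword. Both receivers recover $i$ from the subspace in which the
received energy is concentrated. Averaged over $i$, the signal is white, so the
weak receiver loses no capacity.

Conveying information by the choice of a subspace is familiar from noncoherent
communication \cite{ZT}. We are not aware of an earlier use of it in this
problem.

\begin{lemma}\label{lem:ach}
For every $0\le\delta\le P$, the pair $(d_1(\delta,\ain),d_2(\delta))$ is
achievable.
\end{lemma}

\emph{Proof.} See Appendix~\ref{app:ach}.\hfill$\square$

This completes the proof of part (i).

\subsection{The Gap and the End Point}

\emph{Proof of part (ii).} Let $x=\ain/N_2$ and
$\lambda(\alpha)=\alpha/(\alpha+N_2)$. Since
\[
\frac{1+\alpha/N_1}{1+\alpha/N_2}=1+\Big(\frac{N_2}{N_1}-1\Big)\lambda(\alpha),
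\]
the ratio in (ii) is at most $\max\{1,\lambda(\aout)/\lambda(\ain)\}$. We have
$\lambda(\aout)=1-d_2(\delta)$, and
\[
\log\frac1{d_2(\delta)}=\log\Big(1+\frac P{N_2}\Big)
+(\rho-1)\log\frac{N_2+P}{N_2+\delta}
\le\frac{P+(\rho-1)(P-\delta)}{N_2}=x .
\]
Hence the ratio is at most
\[
g(x)=\frac{(1+x)(1-e^{-x})}{x},
\]
which is at least $1$. Clearly $g(x)\le\min\{1+1/x,\,1+x\}$, and
$P/N_2\le x\le\rho P/N_2$. This gives the last two bounds in (ii).

The derivative $g'(x)$ has the sign of $1+x+x^2-e^x$. So $g$ is maximal at the
unique positive root $x_0$ of this expression, where
$g(x_0)=1+x_0/(1+x_0+x_0^2)$. Since $e^{1.77}<5.88<1+1.77+1.77^2$, we have
$x_0>1.77$. It follows that $g(x_0)<1.3$.\hfill$\square$

\emph{Proof of part (iii).} Lemma~\ref{lem:ach} with $\delta=P$ gives the ``if''
part. Conversely, suppose that $(D_1,D_2)$ is achievable with
$D_2<(1+P/N_2)^{-1}$. By Shannon's bound, $D_2=d_2(\delta)$ for some
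$0\le\delta<P$. Then $\aout>\delta$ and
\[
\log(1+\aout/N_2)+(\rho-1)\log(1+\delta/N_2)=\rho\log(1+P/N_2).
\]
The function $y\mapsto\log\big(1+(e^y-1)N_2/N_1\big)$ is strictly concave on
$y\ge0$, and it maps $\log(1+a/N_2)$ to $\log(1+a/N_1)$. Jensen's inequality gives
\[
\log(1+\aout/N_1)+(\rho-1)\log(1+\delta/N_1)<\rho\log(1+P/N_1).
\]
By \eqref{eq:conv}, $D_1>(1+P/N_1)^{-\rho}$.\hfill$\square$

\subsection{Consequences and Comparison with Earlier Bounds}

\emph{The high-SNR tradeoff.} Let $\theta=N_1/N_2$. For $\alpha\ge P$, the factor
$(1+\alpha/N_2)/(1+\alpha/N_1)$ lies between $\theta$ and $\theta(1+N_2/P)$.
Suppose the weak receiver is allowed $\beta$ times its Shannon limit, where
$1\le\beta\le(1+P/N_2)^{\rho-1}$. Then part (i) gives
\[
D_1^*(D_2)=(1+\varepsilon)\,\theta D_2
\Big(1+\frac{\beta^{1/(\rho-1)}-1}{\theta}\Big)^{1-\rho},
\qquad 0\le\varepsilon\le\frac{N_2}P .
\]
The error bound is uniform in $\rho$, $N_1$ and $\beta$.

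\emph{Behavior below the design SNR.} Part (iii) holds for every $N_2>N_1$. So a
sequence of codes that reaches the Shannon limit at noise level $N_1$ has
asymptotic distortion at least $(1+P/N)^{-1}$ at every noise level $N>N_1$,
however large $\rho$ is. The systematic scheme of \cite{SVZ}, which is the case
$\delta=P$ of Appendix~\ref{app:ach}, attains this value for all such $N$ at
once. It therefore degrades as gracefully as an optimal code can.

\emph{The earlier outer bound.} The converse of \cite{RFZ} states that, for all
$\tau\ge0$,
\begin{equation}\label{eq:rfz}
\Big(1+\frac P{N_2}\Big)(1+\tau D_2)^{1/\rho}\ge
(1-\theta)(1+\tau)^{1/\rho}+\theta\Big(\tau+\frac1{D_1}\Big)^{1/\rho}.
\end{equation}
It uses a noisy copy of the source as an auxiliary observation, an idea that goes
back to \cite{Oza} and that we also use. In our notation it corresponds to a
segment on which the source is observed at a constant SNR $\tau$, so that the
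classical EPI applies. Our gain comes from letting $\tau$ fall while the channel
SNR rises.

To see that \eqref{eq:conv} implies \eqref{eq:rfz}, put $D_2=d_2(\delta)$. The
left side of \eqref{eq:rfz} is then $G(1/N_2)$, where
\[
G(s)=\big[(1+\tau+\aout s)(1+\delta s)^{\rho-1}\big]^{1/\rho}.
\]
This function is concave, so $G(1/N_2)\ge(1-\theta)G(0)+\theta G(1/N_1)$. By
\eqref{eq:conv}, $G(1/N_1)^\rho\ge\tau+1/D_1$. The two converses agree at
$\delta=0$.

\emph{The earlier inner bound.} The function $d_1(\delta,\alpha)$ is strictly
decreasing in $\alpha$, and $\ain>P$ for $\delta<P$. So the scheme of \cite{RFZ}
is strictly suboptimal at every point except $\delta=P$. At $\delta=0$ the
improvement can be arbitrarily close to a factor of $\rho$.

For example, take $\rho=2$, $P/N_2=1$, $P/N_1=10$ and $D_2=1/4$. The scheme of
\cite{RFZ} gives $D_1=1/22$, ours gives $1/28$, and the lower bound is $1/31$.

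\section{Concluding Remarks}\label{sec:con}

The extremal inequality of Liu and Viswanath handles a lack of proportionality by
changing the noise covariances. Theorem~\ref{thm:main} handles it by adding an
observation of a second variable and trading that observation against the first.
The resulting path is not monotone in the semidefinite order, but a sharp
concavity property still holds along it.

For source broadcast with bandwidth expansion, the remaining gap has a simple
form. The inner and outer bounds are the same expression, evaluated at two analog
powers. In the scheme, $\alpha$ and $\delta$ have the weighted arithmetic mean
$P$. In the converse, $\alpha+N_2$ and $\delta+N_2$ have the weighted geometric
mean $P+N_2$. We have not closed this gap at finite SNR. In particular, we do not
know whether the scheme is exactly optimal at $\delta=0$. Bandwidth compression
($\rho<1$) and the case of more than two receivers are not treated here.

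\appendix

\section{Proof of Lemma \ref{lem:der}}\label{app:der}

The observation is equivalent to $\bR_t=\bA_t\bV+\bA_t^{1/2}\bZ$. Define
\[
\Lambda(\mathbf r,t)=\log\E\exp\big(\mathbf r^{\sf T}\bV
-\tfrac12\bV^{\sf T}\bA_t\bV\big).
\]
Given $\bV=\bv$, the density of $\bR_t$ with respect to $\mathcal N(0,\bA_t)$ is
$\exp(\mathbf r^{\sf T}\bv-\frac12\bv^{\sf T}\bA_t\bv)$. Hence
$\widehat\bV=\nabla\Lambda$ is the conditional mean of $\bV$, the conditional
covariance is $\bPhi=\nabla^2\Lambda$, and
\begin{equation}\label{eq:u}
u(t)=\tfrac12\E[\bV^{\sf T}\bA_t\bV]-\E\Lambda(\bR_t,t).
\end{equation}
Differentiating the definition of $\Lambda$ in $t$ gives
\begin{equation}\label{eq:pde}
\partial_t\Lambda+\tfrac12\Tr(\bH\nabla^2\Lambda)
+\tfrac12\nabla\Lambda^{\sf T}\bH\nabla\Lambda=0 .
\end{equation}

Given $\bV$, the vector $\bR_t$ is Gaussian. Its mean has derivative $\bH\bV$,
and its covariance has derivative $\bH$. So for every smooth $f$ with bounded
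derivatives,
\[
\frac d{dt}\E f(\bR_t,t)=\E\,\cL f(\bR_t,t),\qquad
\cL=\partial_t+(\bH\widehat\bV)^{\sf T}\nabla+\tfrac12\Tr(\bH\nabla^2).
\]
This identity does not require $\bH$ to be semidefinite. It applies to the
functions below because $\bV$ is bounded.

By \eqref{eq:pde}, $\cL\Lambda=\frac12\widehat\bV^{\sf T}\bH\widehat\bV$. With
\eqref{eq:u}, this gives
\[
u'(t)=\tfrac12\E[\bV^{\sf T}\bH\bV]-\tfrac12\E[\widehat\bV^{\sf T}\bH\widehat\bV]
=\tfrac12\E\Tr(\bH\bPhi).
\]
The gradient of \eqref{eq:pde} is the equation $\cL\widehat\bV=0$. The product
rule then gives $\cL(\widehat\bV^{\sf T}\bH\widehat\bV)=\Tr(\bH\bPhi\bH\bPhi)$,
which is the formula for $u''$.\hfill$\square$

\section{Proof of Lemma \ref{lem:ach}}\label{app:ach}

Write $\alpha=\ain$ and $n=\lceil\rho k\rceil$. Limits of random quantities are in
probability as $k\to\infty$. We use two standard facts about a uniformly
distributed direction \cite{Sha}. Both follow from the beta law of the squared
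length of its projection on a subspace.

\begin{enumerate}
\item[(a)] In $\R^\ell$, its cosine with a fixed vector is at least $c\in(0,1)$
with probability $(1-c^2)^{\ell/2}e^{o(\ell)}$. Conditioned on this event, the
cosine tends to $c$.
\item[(b)] In $\R^n$, its first $k$ coordinates carry at least a fraction
$b\in(1/\rho,1)$ of its energy with probability $e^{-kF(b)+o(k)}$, where
\[
F(b)=\frac12\log\frac1{\rho b}+\frac{\rho-1}2\log\frac{\rho-1}{\rho(1-b)} .
\]
\end{enumerate}

We describe the case $0<\delta<P$. For $\delta=0$, omit the second codebook and
set $\gamma=0$ and $\bx_j=0$. For $\delta=P$, omit the first codebook and set
$\sigma=1$, $\bu_i=0$ and $\bO_i=\bI$.

\emph{Step 1: Parameters.} Let $b=(\alpha+N_2)/(\rho(P+N_2))\in(1/\rho,1)$. Since
$\alpha+(\rho-1)\delta=\rho P$,
\begin{equation}\label{eq:sig}
e^{-2F(b)}=\frac{(\alpha+N_2)(\delta+N_2)^{\rho-1}}{(P+N_2)^\rho}
=d_2(\delta)\Big(1+\frac\alpha{N_2}\Big).
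\end{equation}
Put $\lambda=\alpha/(\alpha+N_1)$. Choose $\sigma,\gamma\in(0,1)$ and rates
$R,R'$ with
\begin{align}
\log\frac1\sigma&<R<F(b),\label{eq:R}\\
\frac12\log\frac1{1-\gamma^2}&<R'<\frac12\log\frac1{1-\gamma^2\lambda}
+\frac{\rho-1}2\log\Big(1+\frac\delta{N_1}\Big).\label{eq:R2}
\end{align}

\emph{Step 2: Codebooks.} All of the following are drawn independently.
\begin{itemize}
\item For $i\le\lceil e^{kR}\rceil$, draw $\bu_i$ uniformly from the sphere of
squared radius $k(1-\sigma^2)$ in $\R^k$. Draw $\bO_i$ from Haar measure on the
orthogonal group of $\R^n$.
\item For $j\le\lceil e^{kR'}\rceil$, draw $\bv_j$ uniformly from the sphere of
squared radius $k$ in $\R^k$. Draw $\bx_j$ uniformly from the sphere of squared
radius $(n-k)\delta$ in $\R^{n-k}$.
\end{itemize}

\emph{Step 3: Encoding.} Let $i$ be the first index with
$\cos(\bS,\bu_i)\ge\sqrt{1-\sigma^2}$, and put
$\bT=\sqrt k\,(\bS-\bu_i)/|\bS-\bu_i|$. Let $j$ be the first index with
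$\cos(\bT,\bv_j)\ge\gamma$. Send $\bX=\bO_i(\sqrt\alpha\,\bT,\bx_j)$, or send $0$
if a search fails. In either case $|\bX|^2\le k\alpha+(n-k)\delta\le nP$.

By (a) and the left inequalities in \eqref{eq:R} and \eqref{eq:R2}, both searches
succeed with probability tending to one. Moreover,
\[
|\bS-\bu_i-\sigma\bT|^2/k\to0,\qquad |\bT-\gamma\bv_j|^2/k\to1-\gamma^2 .
\]

\emph{Step 4: Decoding the subspace.} For the true index $i$,
\[
\bO_i^{\sf T}\bY_2=(\sqrt\alpha\,\bT+\bZ',\ \bx_j+\bZ''),
\]
where $(\bZ',\bZ'')$ is white Gaussian noise of variance $N_2$, independent of
the source and the codebooks. The fraction of its energy in the first $k$
coordinates tends to $b$. For $i'\ne i$, the matrix $\bO_{i'}$ is independent of
$\bY_2$, so $\bO_{i'}^{\sf T}\bY_2$ has a uniformly distributed direction.

Fix $b'\in(1/\rho,b)$ with $F(b')>R$. Receiver 2 looks for the unique index whose
energy fraction is at least $b'$. By (b) and the union bound, it finds $i$ with
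probability tending to one. Receiver 1 does the same after adding independent
noise of variance $N_2-N_1$.

\emph{Step 5: Decoding the refinement.} This is Wyner--Ziv coding \cite{Wyn}, with
joint decoding in place of binning as in \cite{Tun}. Write
$\bO_i^{\sf T}\bY_1=(\bY',\bY'')$. For the true index $j$,
\[
\cos(\bY',\bv_j)\to\gamma\sqrt\lambda,\qquad
\cos(\bY'',\bx_j)\to\sqrt{\delta/(\delta+N_1)} .
\]
Receiver 1 looks for the unique index whose two cosines exceed thresholds
slightly below these limits.

Condition on $\bT$, $j$, $\bv_j$, $\bx_j$ and $(\bY',\bY'')$. For $j'\ne j$, the
vectors $\bv_{j'}$ and $\bx_{j'}$ are then independent, and $\bx_{j'}$ is uniform.
The vector $\bv_{j'}$ is uniform if $j'>j$. If $j'<j$, it is uniform conditioned
on an event of probability at least $1/2$, which at most doubles any probability.
By (a), the right inequality in \eqref{eq:R2} and the union bound, the error
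probability tends to zero when the thresholds are close enough to the limits.

\emph{Step 6: Estimation.} Each receiver outputs $\bu_i+\sigma\widehat\bT$.
Receiver 2 takes $\widehat\bT$ to be $\sqrt\alpha/(\alpha+N_2)$ times the first
$k$ coordinates of $\bO_i^{\sf T}\bY_2$. Receiver 1 takes
\[
\widehat\bT=\gamma\bv_j+\frac{\sqrt\alpha\,(1-\gamma^2)}{\alpha(1-\gamma^2)+N_1}
\big(\bY'-\sqrt\alpha\,\gamma\bv_j\big).
\]
By Step 3 and the independence of the noise, the squared errors per source sample
tend to
\begin{equation}\label{eq:err}
\frac{\sigma^2}{1+\alpha/N_2}\qquad\text{and}\qquad
\frac{\sigma^2}{1+\alpha/N_1}\cdot\frac{1-\gamma^2}{1-\gamma^2\lambda}
\end{equation}
at receivers 2 and 1, respectively.

Replace an estimate by $0$ if decoding fails or if its norm exceeds $3\sqrt k$.
This does not change the limits, and it makes the normalized errors uniformly
integrable. They therefore converge in $L^1$, and some deterministic sequence of
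codebooks attains both limits in expectation.

Finally, within \eqref{eq:R} and \eqref{eq:R2}, let $\sigma^2$ decrease to the
value in \eqref{eq:sig}, and let $(1-\gamma^2\lambda)/(1-\gamma^2)$ increase to
$(1+\delta/N_1)^{\rho-1}$. The two quantities in \eqref{eq:err} tend to
$d_2(\delta)$ and $d_1(\delta,\alpha)$. The achievable set is closed, so the lemma
follows.\hfill$\square$

\end{document}
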